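\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Ain}{{\cal A}_{\rm in}}
\newcommand{\Aout}{{\cal A}_{\rm out}}

\begin{document}

\title{Small Kerr--anti-de Sitter black holes are unstable\\
on the anti-de Sitter timescale}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The lowest superradiant modes of a Kerr--anti-de Sitter black hole grow ever
more slowly as the black hole shrinks. We prove that the instability itself
does not slow down. At any fixed subextremal spin, the largest growth rate
among all scalar modes tends to $\ln(1+Z_{\max})/(2\pi\ell)$, where $\ell$ is
the anti-de Sitter radius and $Z_{\max}$ is the maximal amplification factor of
the Kerr black hole. We obtain one formula for the growth rates of all
overtones, with no long wavelength or slow rotation approximation. We also
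construct gravitational modes that obey the same law. With the known
amplification factors, their rates reach about $0.138/\ell$.
\end{abstract}

\maketitle

\section{Introduction}

An instability of a solution of Einstein's equations matters only if it has
time to act. Once a black hole is known to be unstable, the next thing to ask
for is its lifetime. A generic perturbation excites every mode, so this
lifetime is set by the mode that grows fastest, which need not be the one that
is easiest to compute.

Rotating black holes can be destabilized by superradiance. A wave
$e^{-i\omega t+im\phi}$ that scatters off a horizon with angular velocity
$\Omega$ has its energy multiplied by a factor $1+Z$, and $Z$ is positive when
\begin{equation}
0<\omega<m\Omega
\label{super}
\end{equation}
\cite{zel,staro}. For the Kerr black hole $Z$ reaches about $0.4\%$ for scalar
waves and $138\%$ for gravitational waves \cite{TP,review}. A mirror that
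sends the wave back turns this amplification into exponential growth
\cite{PT,bomb}. The usual heuristic estimate of the rate divides the gain per
bounce by the travel time \cite{PT,vilenkin,maggio}.

In anti-de Sitter (AdS) space of radius $\ell$ the mirror is supplied by the
boundary. Hawking and Reall showed that there is no superradiant instability if
$\Omega\ell<1$ \cite{HR}. Cardoso and Dias \cite{CD} found by matched
asymptotic expansions that Kerr-AdS black holes with horizon radius
$r_+\ll\ell$ are unstable. They assumed slow rotation, $a\ll r_+$, and long
wavelengths, $\omega r_+\ll1$. For a scalar mode with given multipole $l$ and
overtone $n$ they obtained a rate proportional to
$(m\Omega-\omega)(r_+/\ell)^{2l+2}$. This calculation was later corrected and
checked numerically \cite{UYF}, and carried over to higher dimensions
\cite{higher}. Gravitational modes, with the boundary conditions of
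\cite{DS}, were studied in \cite{CDHLS}, analytically in the same approximation
and numerically for the low-lying modes. On the rigorous side, Dold \cite{dold}
constructed growing scalar modes close to their onset, by the method of
\cite{SR1}. Green, Hollands, Ishibashi and Wald \cite{GHIW} showed that AdS
black holes with an ergoregion have perturbations of negative canonical energy.
None of these works determines the largest growth rate. Each of the rates
computed in \cite{CD} tends to zero with $r_+$, which suggests that a very
small black hole is very long lived.

In this paper we prove that this is not so, and we find the true rate. Let
$\delta_{\max}$ be the supremum of ${\rm Im}\,\omega$ over all scalar modes. We
show that
\begin{equation}
\delta_{\max}=\frac{\ln(1+Z_{\max})}{2\pi\ell}\,[1+o(1)]
\qquad\mbox{as}\quad r_+/\ell\to0\,,\quad\Omega\ell\to\infty\,,
\label{intro}
\end{equation}
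uniformly for spins bounded away from extremality. Here $Z_{\max}$ is the
largest scalar amplification factor of the Kerr black hole with the same
$a/r_+$. The fastest modes are high overtones, with $n\sim\Omega\ell$. The
proof has two parts. The first is a growth rate formula that holds for every
superradiant overtone of a given multipole (Theorem \ref{T1}). The second is a
bound on high multipoles that is uniform in the size of the black hole (Lemma
\ref{L1}). Together they give (\ref{intro}), which is Theorem \ref{T2}. We then
show that there are gravitational modes that grow at the rate
$\ln(1+Z)/(2\pi\ell)$, with $Z$ now the gravitational amplification factor
(Theorem \ref{T3}).

\section{Formulation of the problem and basic identities}
\label{sec:form}

We use units with $\ell=1$. The Kerr-AdS line element is \cite{carter}
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\Big(dt-\frac{a\sin^2\theta}{\Sigma}d\phi\Big)^2
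+\frac{\rho^2}{\Delta}dr^2+\frac{\rho^2}{\Delta_\theta}d\theta^2
+\frac{\Delta_\theta\sin^2\theta}{\rho^2}\Big(a\,dt-\frac{A}{\Sigma}d\phi\Big)^2 ,
\end{equation}
where
\begin{equation}
A=r^2+a^2,\quad \Delta=A(1+r^2)-2Mr,\quad \Delta_\theta=1-a^2\cos^2\theta,\quad
\Sigma=1-a^2,\quad \rho^2=r^2+a^2\cos^2\theta .
\end{equation}
We label the black hole by its horizon radius $r_+$ and by $\chi=a/r_+$. For a
small black hole $a/M\simeq2\chi/(1+\chi^2)$, and extremality is at
$\chi\simeq1$. We fix $\chi_0<1$ and take $0\le\chi\le\chi_0$ throughout. With
$r_-=\chi^2r_+$ one has the exact factorization
\begin{equation}
\Delta=(r-r_+)\big[(1+r^2)(r-r_-)+(r_++r_-)\,r\,(r+r_+)\big].
\label{factor}
\end{equation}
In the frame that does not rotate at infinity, the horizon has angular velocity
\begin{equation}
\Omega=\frac{a(1+r_+^2)}{r_+^2+a^2}=\frac{1+r_+^2}{r_+}\,\hat\Omega\,,\qquad
\hat\Omega\equiv\frac{\chi}{1+\chi^2}\,.
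\end{equation}
We take $r_+$ so small that $a\Omega\le1/2$. Then, for $r\ge r_+$,
\begin{equation}
\frac{a^2\Delta}{A^2}\le\frac{a^2(1+r^2)}{A}\le a\Omega\le\frac12\,.
\label{half}
\end{equation}

The scalar field obeys $(\nabla^2-\mu^2)\Phi=0$ with a fixed $\mu^2\ge0$, and
we set $\nu=(9/4+\mu^2)^{1/2}$. The case treated in \cite{CD} is $\mu=0$. The
ansatz $\Phi=e^{-i\omega t+im(\phi+at)}S(\theta)R(r)$ gives
\begin{eqnarray}
&&\frac{1}{\sin\theta}\partial_\theta(\Delta_\theta\sin\theta\,\partial_\theta S)
+\Big(\lambda-\frac{H^2}{\Delta_\theta}-\mu^2a^2\cos^2\theta\Big)S=0\,,\qquad
H=\frac{m\Delta_\theta}{\sin\theta}-a\omega\sin\theta\,,
\label{ang}\\
&&(\Delta R')'+\Big(\frac{K^2}{\Delta}-\lambda-\mu^2r^2\Big)R=0\,,\qquad
K=\omega A-am(1+r^2)\,,
\label{rad}
\end{eqnarray}
where a prime is $d/dr$. For real $a\omega$ the eigenvalues of (\ref{ang}) are
simple and are labeled by $l\ge|m|$. Each is analytic in $a\omega$ near the real
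axis and in $a^2$, and $\lambda=l(l+1)+O(|a\omega|+a^2)$.

The solution of (\ref{rad}) that is ingoing at the horizon is
\begin{equation}
R_H=\exp\Big(-i\int_{2r_+}^r\frac{K}{\Delta}\,dr\Big)F(r)\,,\qquad
F\ \mbox{analytic at}\ r_+\,,\quad F(r_+)=1\,.
\label{RH}
\end{equation}
The normalizable solution $R_\infty$ decays as $r^{-3/2-\nu}$. By a mode we
mean a separated solution for which $R_H$ and $R_\infty$ are proportional. We
write $\omega=\omega_R+i\delta$ and $K_R={\rm Re}\,K$. Complex conjugation
allows us to take $\omega_R\ge0$. We also need the tortoise coordinate and its
value at the boundary,
\begin{equation}
r_*=\int_{2r_+}^r\frac{A}{\Delta}\,dr\,,\qquad
Y=r_*(\infty)=\frac\pi2+O(r_+|\ln r_+|)\,.
\end{equation}

We now derive some exact identities. Normalize
$\int|S|^2\sin\theta\,d\theta=1$, and let $\langle\cdot\rangle$ denote the
average with this weight. Multiplying (\ref{ang}) by $\bar S$ and integrating,
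one finds $\lambda=L^2-a^2\gamma\delta^2-2ia\delta\tilde m$, with
\begin{equation}
\gamma=\Big\langle\frac{\sin^2\theta}{\Delta_\theta}\Big\rangle\in(0,1]\,,\qquad
\tilde m=m-a\gamma\omega_R\,,\qquad
L^2=\int\Delta_\theta|\partial_\theta S|^2\sin\theta\,d\theta
+\Big\langle\frac{({\rm Re}\,H)^2}{\Delta_\theta}+\mu^2a^2\cos^2\theta\Big\rangle .
\end{equation}
The number $L\ge0$ measures the multipole order even when $\omega$ is far from
the real axis. Since
$\tilde m=\langle\sin\theta\,{\rm Re}\,H/\Delta_\theta\rangle$, the
Cauchy-Schwarz inequality gives $|\tilde m|\le L$. The radial equation becomes
$(\Delta R')'=(U-2i\delta q)R$, with the real coefficients
\begin{equation}
U=L^2+\mu^2r^2+\delta^2B-\frac{K_R^2}{\Delta}\,,\qquad
q=\frac{AK_R}{\Delta}+a\tilde m=B\omega_R-\frac{2Mamr}{\Delta}\,,\qquad
B=\frac{A^2}{\Delta}-a^2\gamma\ge\frac{A^2}{2\Delta}\,.
\label{Uq}
\end{equation}
The real functions $I$ and $J$ defined by $I+iJ=\Delta\bar RR'$ therefore obey
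\begin{equation}
I'=\Delta|R'|^2+U|R|^2\,,\qquad J'=-2\delta q|R|^2\,,
\label{IJ}
\end{equation}
and for a mode both vanish at infinity.

For $R=R_H$ one has
$e^{-2\delta r_*}J=\Delta\,{\rm Im}(\bar FF')-K_R|F|^2$. By (\ref{IJ}), the
derivative of this expression is
$-2\delta[A\,{\rm Im}(\bar FF')+a\tilde m|F|^2]$. We integrate this from $r_+$
to $2r_+$, and $J'$ from $2r_+$ to infinity. Every mode is then seen to satisfy
\begin{equation}
2\delta\,{\cal N}=(r_+^2+a^2)(m\Omega-\omega_R)\,,\qquad
{\cal N}=\int_{2r_+}^\infty q|R_H|^2dr
+\int_{r_+}^{2r_+}\big[A\,{\rm Im}(\bar FF')+a\tilde m|F|^2\big]dr\,.
\label{flux}
\end{equation}
This is the familiar balance between the horizon flux and the charge stored
outside the horizon (compare \cite{ZE,SR1,dold}). It gives $\delta$ with a small
\emph{relative} error from a leading order knowledge of the mode, however small
$\delta$ may be.

If $\delta>0$, then $I$ and $J$ also vanish at the horizon, so that
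\begin{equation}
\int_{r_+}^\infty q|R|^2dr=0\,,\qquad
\int_{r_+}^\infty\big(\Delta|R'|^2+U|R|^2\big)dr=0\,.
\label{zero}
\end{equation}
If $am=0$, the first relation forces $\omega_R=0$, and then $U>0$ contradicts
the second. So $am\ne0$. The function
$\Delta B/r=(A/r)[A-a^2\gamma(1+r^2)]+2Ma^2\gamma$ is positive and increasing.
Hence $q/B$ is strictly monotonic, and runs from $\omega_R-m\Omega$ at the
horizon to $\omega_R$ at infinity. By (\ref{zero}) it must change sign. Thus
$m\ge1$, $0<\omega_R<m\Omega$ and $\tilde m>0$, and $q$ has a single zero $r_z$,
beyond which it is positive. Finally, (\ref{half}) and (\ref{Uq}) give
$U+2\omega_Rq\ge(|\omega|^2/2-m^2\Omega^2)A^2/\Delta$. Using (\ref{zero}) once
more, we conclude that every growing mode has
\begin{equation}
m\ge1\,,\qquad 0<\omega_R<m\Omega\,,\qquad|\omega|\le\sqrt2\,m\Omega\,.
\label{apriori}
\end{equation}

\section{Analytical calculation of the growth rates}
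\label{sec:calc}

We first treat bounded multipoles. Fix an arbitrary $N\ge2$ and consider the
modes with
\begin{equation}
0\le m\le N\,,\qquad|\lambda|\le N\,,\qquad
0\le\omega_R\le m\Omega+N\,,\qquad\delta\ge-1\,.
\label{window}
\end{equation}
This includes all growing overtones of these multipoles. By (\ref{apriori}),
the rescaled frequency $w=r_+\omega$ is bounded, but it need not be small.

All limits below are taken along an arbitrary sequence with $r_+\to0$. Passing
to a subsequence, we may assume that $\chi$, $\lambda$ and $\arg\omega$
converge, that $m$ is fixed, that $w\to w_0$, and that either $\omega$ converges
or $|\omega|\to\infty$. An $o(1)$ estimate that holds along all such sequences
holds uniformly. In Secs.~\ref{sec:near} and \ref{sec:far} we do not assume that
$\omega$ is a mode frequency. We only use that $\lambda$ is an eigenvalue of
(\ref{ang}), that $m$, $\lambda$ and $w$ are bounded, and that $\omega_R\ge0$
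and $\delta\ge-1$.

\subsection{Near-region solution}
\label{sec:near}

Put $x=r/r_+$. In this variable (\ref{rad}) tends to the radial equation of a
massless field on the Kerr background with $r_+=1$, $a=\chi$ and frequency
$w_0$. The equation for $F$ has a regular singular point at $x=1$. Its exponents
are $0$ and $2iK(r_+)/\Delta'(r_+)$, and the real part of the second is at most
$O(r_+)$. Hence $F$ converges to its Kerr counterpart, together with its
derivative, on bounded intervals of $x\ge1$. In particular, the second integral
in (\ref{flux}) is $O(r_+^2)$.

For real $w\neq0$, the ingoing Kerr solution behaves at large $x$ as
\begin{equation}
\sqrt{x^2+\chi^2}\,R_H=\Ain e^{-iwx_*}+\Aout e^{iwx_*}+O(1/x)\,,
\label{kerr}
\end{equation}
where $x_*$ is the limit of $r_*/r_+$. For ${\rm Im}\,w>0$ the right-hand side is
replaced by $e^{-iwx_*}[\Ain+O(1/x)]$. We use one nontrivial fact about this
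problem, namely the mode stability of subextremal Kerr: $\Ain\ne0$ for
${\rm Im}\,w>0$ \cite{whiting} and for real $w\ne0$ \cite{SR2}. For real $w>0$,
conservation of the flux $J$ gives the amplification factor
\begin{equation}
Z_{lm}(w)=\Big|\frac{\Aout}{\Ain}\Big|^2-1=(m\hat\Omega-w)\,{\cal T}_{lm}(w)\,,\qquad
{\cal T}_{lm}(w)\equiv\frac{1+\chi^2}{w\,|\Ain|^2}\,.
\label{Z}
\end{equation}
The function ${\cal T}_{lm}$ is positive and continuous in $(w,\chi)$.

If $w_0=0$ we must follow the solution further out. In this case
$\lambda\to l(l+1)$, and $F$ tends to the polynomial
${}_2F_1\big(-l,l+1;1-2i\varpi;\frac{1-x}{1-\chi^2}\big)$, with
$\varpi=-m\chi/(1-\chi^2)$. The limit of $R_H$ thus behaves as $C_lx^l$ at large
$x$, where
\begin{equation}
|C_l|^{-2}=\Big[\frac{l!}{(2l)!}\Big]^2
\prod_{j=1}^l\big[j^2(1-\chi^2)^2+4m^2\chi^2\big]\,.
\label{Cl}
\end{equation}
For $x\ge2$ the vector $v=x^{-l}(R_H,x\,\partial_xR_H)^T$ satisfies
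\begin{equation}
\frac{dv}{d\ln x}=\left[\begin{pmatrix}-l&1\\ l(l+1)&-l-1\end{pmatrix}
+O\Big(\frac1x+|w|+r_+^2+(1+|\omega|^2)r^2\Big)\right]v\,.
\end{equation}
The constant matrix has the eigenvalue $0$, with eigenvector $(1,l)^T$, and the
eigenvalue $-2l-1$. Its forward propagator is therefore bounded. The integral of
the error term with respect to $\ln x$, from a fixed $x=x_1$ up to
$r=X/(1+|\omega|)$, is $O(1/x_1+X^2)+o(1)$. Gronwall's inequality has two
consequences. First, for every fixed $X$,
\begin{equation}
R_H=O(x^l)\qquad\mbox{for}\quad 2r_+\le r\le X/(1+|\omega|)\,.
\label{xl}
\end{equation}
Second, taking $x_1$ large and $X$ small, $v=C_l(1,l)^T+O(X^2)+o(1)$ at the
upper end. So, as a function of $(1+|\omega|)r$, $x^{-l}R_H/C_l$ converges in
$C^1$ on compact subsets of $(0,\infty)$, and its limit equals $1$ at the
origin. If $\omega$ converges, this means that $r_+^lR_H/C_l$ tends to the
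regular solution in pure AdS that starts as $r^l$. If $|\omega|\to\infty$, the
limiting equation is the spherical Bessel equation, and
\begin{equation}
R_H=C_l\,(2l+1)!!\,w^{-l}\,\big[\,j_l(\omega r)+o(1)\big]\,.
\label{jl}
\end{equation}
The same argument applies to the Kerr equation itself. Beyond $|w|x=X$ its
solutions are plane waves up to an error $O(1/X)$, and one recovers
Starobinsky's low frequency result \cite{staro}, uniformly in $\chi$:
\begin{equation}
|\Ain|=\frac{|C_l|(2l+1)!!}{2w^{l+1}}\,[1+o(1)]\,,\qquad
{\cal T}_{lm}=\frac{4(1+\chi^2)\,w^{2l+1}}{|C_l|^2[(2l+1)!!]^2}\,[1+o(1)]
\qquad(w\to0^+)\,.
\label{low}
\end{equation}

We can now summarize the case $|\omega|\to\infty$ in one formula. Let
$u=\sqrt A\,R$. At $r=X/|\omega|$, with $X$ large and fixed,
\begin{equation}
u_H=r_+{\cal A}\,\big[e^{-i\omega r_*}+{\cal R}\,e^{i\omega r_*}
+\epsilon\,e^{-i\omega r_*}\big]\,.
\label{uH}
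\end{equation}
Here and below $\epsilon$ stands for any quantity of size $O(1/X)+o(1)$, and
formulas of this kind remain true after applying $\omega^{-1}d/dr_*$. If
$w_0\ne0$, then ${\cal A}=\Ain(w_0)$ and ${\cal R}=\Aout/\Ain$, with the
convention ${\cal R}=0$ when ${\rm Im}\,w_0>0$. If $w_0=0$, then
$\omega(r_*-r)\to0$ at this radius, and (\ref{jl}) gives
${\cal A}=i^{l+1}C_l(2l+1)!!/(2w^{l+1})$ and ${\cal R}=(-1)^{l+1}$. In all cases
${\cal A}\neq0$.

\subsection{Far-region solution}
\label{sec:far}

Suppose first that $\omega$ converges. Infinity is a regular singular point of
(\ref{rad}) with the fixed exponents $3/2\pm\nu$. Hence $r^{3/2+\nu}R_\infty$,
normalized to $1$ at infinity, converges to its pure AdS counterpart, uniformly
for $r$ bounded away from zero. In pure AdS the equation is hypergeometric. The
Wronskian of the regular and the normalizable solutions is a nonzero constant
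divided by
$\Gamma(\frac{\omega_0+\omega}{2})\Gamma(\frac{\omega_0-\omega}{2})$, and its
zeros with $\omega_R\geq0$ are the simple zeros
\begin{equation}
\omega_n=l+\tfrac32+\nu+2n\,,\qquad n=0,1,2,\dots
\end{equation}
With $r=\tan\psi$, the eigenfunctions are given by Jacobi polynomials,
\[
R_n=\sin^l\psi\,\cos^{3/2+\nu}\psi\;
P_n^{(l+1/2,\nu)}(\cos2\psi)\big/P_n^{(l+1/2,\nu)}(1)\,.
\]
The standard norm of these polynomials gives
\begin{equation}
\omega_n\int_0^\infty\frac{r^2R_n^2}{1+r^2}\,dr
=\frac{\pi\,[(2l+1)!!]^2}{4\,\omega_n^{2l+1}\,G_l(\omega_n)}\,,
\label{norm}
\end{equation}
where we define, for all real $\omega>\omega_0-2$,
\begin{equation}
G_l(\omega)=\Big(\frac2\omega\Big)^{2l+1}
\frac{\Gamma(n+l+\frac32)\,\Gamma(n+l+\frac32+\nu)}{\Gamma(n+1)\,\Gamma(n+1+\nu)}
\qquad\mbox{with}\quad n=\frac{\omega-\omega_0}{2}\,.
\label{G}
\end{equation}
By Stirling's formula, $G_l(\omega)\to1$ as $\omega\to\infty$.

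Suppose next that $|\omega|\to\infty$, and let $y=Y-r_*$. At large $r$ one has
$y^{-2}=r^2+O(1)$. Since $a\omega$, $m$ and $\lambda$ are bounded, (\ref{rad})
takes the form
\begin{equation}
\frac{d^2u}{dy^2}+\Big[\omega^2-\frac{\nu^2-1/4}{y^2}+O(1+r^{-2})\Big]u=0\,,
\qquad r\ge2r_+\,.
\end{equation}
The integral of the error term over $y$, from the boundary to the radius $r$, is
$O(1/r)$. The Volterra estimate for a perturbed Bessel equation
\cite[Chap.~12]{olver} then gives, with a suitable normalization,
\begin{equation}
u_\infty=\sqrt{\pi\omega y/2}\;{\rm J}_\nu(\omega y)
+O\Big(\frac{e^{|\delta|y}}{|\omega|r}\Big)\,,\qquad|\omega|r\ge1\,,
\label{bessel}
\end{equation}
where ${\rm J}_\nu$ is the Bessel function. At $r=X/|\omega|$ we may use its
large argument form, so that
\begin{equation}
u_\infty=\tfrac12e^{-i\Theta}\big[e^{i\omega r_*}+e^{2i\Theta}e^{-i\omega r_*}
+\epsilon\,e^{i\omega r_*}\big]\,,\qquad
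\Theta=\omega Y-\frac{\nu\pi}{2}-\frac\pi4\,.
\label{uinf}
\end{equation}

\subsection{Matching conditions. Growth rates of all overtones}

If $\omega$ stays bounded, the Wronskian of $r_+^lR_H/C_l$ and $R_\infty$ is
analytic in $\omega$ and converges locally uniformly to the pure AdS Wronskian.
By Hurwitz's theorem there is exactly one mode near each $\omega_n$, and there
are no others.

If $|\omega|\to\infty$, we evaluate the Wronskian of (\ref{uH}) and
(\ref{uinf}). Up to a nonvanishing factor it equals
$1-{\cal R}e^{2i\Theta}+\epsilon$. It does not depend on $X$, so we may let
$X\to\infty$, and the condition for a mode is
\begin{equation}
1-{\cal R}\,e^{2i\Theta}+o(1)=0\,.
\label{quant}
\end{equation}
Since $|e^{2i\Theta}|=e^{-2\delta Y}$, this shows that $\delta$ is bounded on
the whole set (\ref{window}). In particular $w_0$ is real, and each mode has a
definite label $l$.

Equation (\ref{quant}) also shows that these modes exist. Take real frequencies
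$\omega_c\to\infty$ with $\omega_c\le m\Omega$, and put $\omega=\omega_c+\zeta$.
Along a subsequence, the left-hand side of (\ref{quant}) converges locally
uniformly in ${\rm Im}\,\zeta>-1$ to $1-{\cal R}e^{i\varphi}e^{i\pi\zeta}$, for
some real $\varphi$. Here $|{\cal R}|\ge1$ by (\ref{Z}). The limit has a row of
zeros with spacing $2$ on the line ${\rm Im}\,\zeta=\pi^{-1}\ln|{\cal R}|\geq0$,
and Hurwitz's theorem supplies a mode near each.

It remains to evaluate ${\cal N}$. From (\ref{Uq}) and (\ref{flux}),
\begin{equation}
{\cal N}=\int_0^Y\big[\omega_R+O\big(r_+(1+r^{-2})\big)\big]\,|u_H|^2\,dr_*
+O(r_+^2)\,.
\label{N1}
\end{equation}
If $\omega\to\omega_n$, we use dominated convergence, with (\ref{xl}) at small
$r$ and the convergence of $R_\infty$ at large $r$. Equations (\ref{low}) and
(\ref{norm}) then give
\[
{\cal N}=\frac{\pi\omega_R\,r_+^2\,|\Ain(r_+\omega_R)|^2}{G_l(\omega_R)}\,[1+o(1)]\,.
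\]
If $|\omega|\to\infty$, comparison of (\ref{uH}) with (\ref{uinf}) shows that a
mode has $u_H=2r_+{\cal A}\,e^{-i\Theta}[1+o(1)]\,u_\infty$. By (\ref{xl}) and
(\ref{bessel}), $|u_H|=O\big(r_+|{\cal A}|\min(1,|\omega|r)\big)$ for
$r\geq 2r_+$. The error terms in (\ref{N1}) and the region $r<X/|\omega|$ are
therefore negligible. Moreover, (\ref{bessel}) gives
$\int|u_\infty|^2dr_*=\sinh(\pi\delta)/(4\delta)+o(1)$, and
$|e^{-i\Theta}|^2=e^{\pi\delta}+o(1)$. Both cases are thus covered by
\begin{equation}
{\cal N}=\frac{\omega_R\,r_+^2\,|\Ain(r_+\omega_R)|^2}{G_l(\omega_R)}\;
\frac{e^{2\pi\delta}-1}{2\delta}\;[1+o(1)]\,.
\end{equation}
Inserting this in (\ref{flux}), we obtain our first result.

\begin{theorem}\label{T1}
As $r_+\to0$, uniformly in $0\le\chi\le\chi_0$, the modes in the set
(\ref{window}) have bounded $\delta$ and satisfy
\begin{equation}
e^{2\pi\delta}-1=G_l(\omega_R)\;r_+(m\Omega-\omega_R)\;
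{\cal T}_{lm}(r_+\omega_R)\;[1+o(1)]\,.
\label{main}
\end{equation}
For fixed $l\ge m$, the mode frequencies that stay bounded converge to the
$\omega_n$, one to each. For every $\omega_c\in[\omega_0,m\Omega]$ there is a
mode with $|\omega_R-\omega_c|\le1+o(1)$.
\end{theorem}

For a fixed overtone, (\ref{main}) and (\ref{low}) give the explicit rate
\begin{equation}
\delta\simeq\frac2\pi\,(m\Omega-\omega_R)(r_+^2+a^2)\,r_+^{2l}\,
\omega_n^{2l+1}G_l(\omega_n)\Big[\frac{l!}{(2l)!\,(2l+1)!!}\Big]^2
\prod_{j=1}^l\big[j^2(1-\chi^2)^2+4m^2\chi^2\big]\,.
\label{fixedn}
\end{equation}
For $\mu=0$ and $\chi\to0$ this is the formula of \cite{CD}, except that the
factor $2^{l+4}(2l+1+n)!!$ in their coefficient $\sigma$ becomes
$2^{l+3}(2l+1+2n)!!$. That the original formula needs correcting is known
\cite{UYF}. At the other end of the spectrum, when $r_+\omega_R\to w>0$, the
theorem gives
\begin{equation}
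\delta\to\frac{1}{2\pi}\ln\big[1+Z_{lm}(w)\big]\,.
\label{high}
\end{equation}
The energy of the mode is multiplied by $1+Z_{lm}$ in each interval of time
$\pi$, which is the time light takes to go to the boundary and back.

\subsection{The fastest mode}

Theorem \ref{T1} does not yet determine $\delta_{\max}$. There are infinitely
many multipoles, and the fastest mode could have $l\to\infty$ as $r_+\to0$. The
following bound, proved in Appendix \ref{app:A}, rules this out.

\begin{lemma}\label{L1}
There are constants $c_*,L_0,\bar r>0$, depending only on $\chi_0$ and $\mu$,
such that for $r_+\le\bar r$ every growing mode with $L\ge L_0$ has
$\delta\le\chi^{c_*L}$.
\end{lemma}

Define
\begin{equation}
Z_{\max}(\chi)=\sup\big\{Z_{lm}(w):\ 1\le m\le l,\ \ 0<w<m\hat\Omega\big\}\,.
\end{equation}
We first check that only finitely many multipoles compete in this supremum. In
the Kerr limit, with $0<w<m\hat\Omega$, Eq.~(\ref{ang}) gives
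$L^2=\lambda\ge l(l+1)-2m\chi w\ge l(l+1)-m^2\ge l$. Applying Lemma \ref{L1} to
the modes in (\ref{high}), we get
\begin{equation}
\ln(1+Z_{lm})\le2\pi\chi^{c_*\sqrt l}\qquad\mbox{for}\quad l>L_0^2\,.
\label{tail}
\end{equation}
Hence the supremum is attained, and $Z_{\max}$ is continuous and positive on
$(0,\chi_0]$. As $\chi\to0$, the multipoles with $l>L_0^2$ and $c_*\sqrt l>5$
contribute $O(\chi^5)$. For each of the others, (\ref{low}) gives
$Z_{lm}=O(\chi^{2l+2})$. The dominant one is $Z_{11}\simeq(\chi-w)w^3/9$, which
peaks at $w=3\chi/4$. Thus
\begin{equation}
Z_{\max}(\chi)=\frac{3\chi^4}{256}\,[1+o(1)]\qquad(\chi\to0)\,,
\label{Zsmall}
\end{equation}
and $Z_{\max}/\chi^4$ is bounded away from zero on $(0,\chi_0]$.

Now let $r_+\to0$ and $\Omega\to\infty$, so that $r_+=o(\chi)$. Choose
$L_1\ge L_0$ such that $\chi^{c_*L_1}\le\ln(1+Z_{\max})/(4\pi)$ for all
$\chi\le\chi_0$. By Lemma \ref{L1}, the modes with $L\ge L_1$ can be ignored.
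The growing modes with $L\le L_1$ have $m\le2\tilde m\le2L_1$, and by
(\ref{apriori}) they have bounded $\lambda$. Theorem \ref{T1} therefore applies
to them, with $l\geq1$. If $\omega_R$ stays bounded, the right-hand side of
(\ref{main}) is $O(\chi r_+^3)=o(\chi^4)$. If $\omega_R\to\infty$, then
$G_l\to1$. Since $r_+\Omega=(1+r_+^2)\hat\Omega$ and ${\cal T}_{lm}=O(\chi^3)$,
we then have
\begin{equation}
e^{2\pi\delta}-1=\big[Z_{lm}(r_+\omega_R)+O(r_+^2\chi^4)\big]\,[1+o(1)]\,.
\label{sat}
\end{equation}
In either case $e^{2\pi\delta}-1\le Z_{\max}[1+o(1)]$.

This upper bound is reached. If $\chi$ has a positive limit, let $(l,m,w)$ be a
maximizer for the limiting value. If $\chi\to0$, let $l=m=1$ and $w=3\chi/4$.
Theorem \ref{T1} provides a mode with
$r_+\omega_R=w+O(r_+)=w[1+o(1)]$, and for this mode (\ref{sat}) equals
$Z_{\max}[1+o(1)]$. Restoring $\ell$, we have proved the main result of this
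paper.

\begin{theorem}\label{T2}
Let $r_+/\ell\to0$ and $\Omega\ell\to\infty$, with $a/r_+\le\chi_0<1$. Then the
supremum of the growth rates of all scalar modes is
\begin{equation}
\delta_{\max}=\frac{\ln[1+Z_{\max}(a/r_+)]}{2\pi\ell}\,[1+o(1)]\,.
\label{max}
\end{equation}
If in addition $a/r_+\to0$, then
\begin{equation}
\delta_{\max}=\frac{3}{512\,\pi\ell}\Big(\frac{a}{r_+}\Big)^4[1+o(1)]\,,
\label{slow}
\end{equation}
and this rate is reached by overtones with $l=m=1$ and
$\omega_R\simeq3\Omega/4$.
\end{theorem}

The result does not depend on the mass $\mu$. Equation (\ref{slow}) holds for
$r_+^2/\ell^2\ll a/\ell\ll r_+/\ell$, which is the interior of the region
studied in \cite{CD}. There, by (\ref{fixedn}), the fundamental massless mode
with $l=m=1$ has $\delta\simeq8\Omega r_+^4/(3\pi\ell^4)$. It is slower than the
fastest mode by a factor of order $(\Omega\ell)^3$.

The lower border of that region, where $\Omega\ell>1$ is held fixed and
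$\chi\simeq\Omega r_+$, is also covered by our estimates. Suppose that
$(3/2+\nu)/(\Omega\ell-1)$ is not an integer, and let $m_*$ be the next integer
above it. Lemma \ref{L1} again disposes of the high multipoles. The remaining
growing modes have bounded frequency and obey (\ref{fixedn}). The smallest $l$
for which $\omega_n<m\Omega$ is possible is $l=m_*$, and it requires $m=l$. The
fastest mode therefore has $l=m=m_*$, and $\delta_{\max}\ell$ is of order
$(r_+/\ell)^{2m_*+2}$.

\section{Gravitational perturbations}
\label{sec:grav}

We return to $\ell=1$. Gravitational perturbations are governed by the Teukolsky
equations. In the form given in \cite{DS,CDHLS}, the radial equations for spin
$\mp2$ are
\begin{equation}
(\Delta P_\mp')'+\Big[\frac{(K\pm i\Delta')^2}{\Delta}\mp4iK'+\Delta''+6r^2
-\lambda\Big]P_\mp=0\,.
\label{teuk}
\end{equation}
Now $\lambda$ is a spin-weighted spheroidal eigenvalue with $l\ge2$. It is
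analytic in $a\omega$ near the real axis, and it tends to the Kerr eigenvalue as
$a\to0$ at fixed $a\omega$. At the horizon $P_-$ must be ingoing, that is, equal
to $\Delta\exp(-i\int K\,dr/\Delta)$ times an analytic function. By the
Teukolsky-Starobinsky identity \cite{DS}, the function
\begin{equation}
P_+=\Delta\Big(\frac{d}{dr}-\frac{iK}{\Delta}\Big)^4(\Delta P_-)
\label{TS}
\end{equation}
solves the spin $+2$ equation. At infinity we impose either of the two Robin
conditions of Dias and Santos \cite{DS}, which keep the boundary metric fixed. We
show in Appendix \ref{app:B} that one of them holds if
\begin{equation}
\big[\,\Pi-12iM(\omega-am)\big]^2=\Lambda_1\,,\qquad
\Pi\equiv\lim_{r\to\infty}\frac{P_+}{P_-}\,.
\label{BC}
\end{equation}
Here $\Lambda_1$ is a polynomial in $\lambda$, $a$, $a\omega$ and $m$, given in
Eq.~(2.22) of \cite{CDHLS}. As $a\to0$ at fixed $a\omega$ it tends to the square
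of the angular Teukolsky-Starobinsky constant of Kerr,
\begin{equation}
{\cal K}^2=\lambda^2(\lambda+2)^2+8\lambda(5\lambda+6)\,a\omega(m-a\omega)
+96\lambda a^2\omega^2+144a^2\omega^2(m-a\omega)^2\,,
\end{equation}
which is nonnegative for real frequencies \cite{TdCC}.

Fix $0<\chi<1$, a pair $(l,m)$, and a real $w$ with $0<w<m\hat\Omega$. Put
$\omega=w/r_++\zeta$, with $\zeta$ in a bounded set. As in Sec.~\ref{sec:near},
$\Delta P_-$, suitably normalized, converges with its derivatives to the ingoing
Kerr solution, on compact sets of $x>1$. At large $x$ the latter is
\begin{equation}
b_{\rm in}\,x^{-1}e^{-iwx_*}[1+O(1/x)]+b_{\rm out}\,x^3e^{iwx_*}[1+O(1/x)]\,,
\label{kerr2}
\end{equation}
where each bracket is an asymptotic series that may be differentiated. Mode
stability on the real axis gives $b_{\rm in}\ne0$ \cite{AMPW}. The energy
amplification factor is \cite{TP}
\begin{equation}
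1+Z^{\rm grav}_{lm}(w)=\frac{{\cal K}^2+36(1+\chi^2)^2w^2}{256\,w^8}
\Big|\frac{b_{\rm out}}{b_{\rm in}}\Big|^2 ,
\label{Zg}
\end{equation}
and it exceeds $1$ in the superradiant range. In particular $b_{\rm out}\ne0$.

The advantage of (\ref{BC}) is that it involves only the dominant part of each
of the two solutions. Let $u_\mp=\sqrt A\,P_\mp$ and $E=A^2/\Delta$. From
(\ref{TS}) and (\ref{kerr2}), at $r=Xr_+$ with $X$ large,
\begin{equation}
u_-=r_+^{-3}\,b_{\rm out}\,E\,e^{i\omega r_*}(1+\epsilon)\,,\qquad
u_+=16w^4r_+^{-3}\,b_{\rm in}\,E\,e^{-i\omega r_*}(1+\epsilon)\,.
\label{dom}
\end{equation}
We claim that (\ref{dom}) holds all the way to the boundary. For $r\ge Xr_+$,
Eq.~(\ref{teuk}) reads
\begin{equation}
\frac{d^2u_\mp}{dr_*^2}+\big[\omega^2\mp4i\omega\eta+O(1+r^{-2})\big]u_\mp=0\,,
\qquad
\eta=\frac12\frac{d\ln E}{dr_*}=\frac{\Sigma rA-3Mr^2+Ma^2}{A^2}\,,
\end{equation}
since the terms that grow like $r^2$ cancel. One has $0<\eta=O(1/r)$ and
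$d\eta/dr_*=O(1+r^{-2})$. For $u_-$, define
$v_\pm=\frac12[u_-\pm(i\omega)^{-1}du_-/dr_*]$ and
$\tilde v_\pm=v_\pm+\eta v_\mp/(i\omega)$. Then
\begin{equation}
\frac{d\tilde v_\pm}{dr_*}=\pm(i\omega+2\eta)\,\tilde v_\pm
+O\Big(\frac{1+r^{-2}}{|\omega|}\Big)\big(|\tilde v_+|+|\tilde v_-|\big)\,.
\end{equation}
After division by $Ee^{i\omega r_*}$, the diagonal part of this system has the
entries $0$ and $-2i\omega-4\eta$. Its forward propagator is bounded, because
$\eta>0$ while $\delta$ and $Y$ are bounded. The remainder has integral
$O(1/X)$. Gronwall's inequality now proves the claim for $u_-$. The proof for
$u_+$ is the same, with $\omega\to-\omega$. Hence
\begin{equation}
\Pi=16w^4\,\frac{b_{\rm in}}{b_{\rm out}}\,e^{-2i\omega Y}\,[1+o(1)]\,.
\end{equation}

Along a subsequence, $e^{-2i\omega Y}\to e^{i\varphi}e^{-i\pi\zeta}$ with
$\varphi$ real. Both sides of (\ref{BC}) are analytic in $\zeta$ and converge
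locally uniformly. The limiting equation is solved by
\begin{equation}
16w^4\,\frac{b_{\rm in}}{b_{\rm out}}\,e^{i\varphi}e^{-i\pi\zeta}
=\pm{\cal K}+6i(1+\chi^2)w\,.
\end{equation}
For each sign the roots form a row with spacing $2$. By (\ref{Zg}), all of them
have $e^{2\pi\,{\rm Im}\,\zeta}=1+Z^{\rm grav}_{lm}(w)$. Hurwitz's theorem
gives our last result.

\begin{theorem}\label{T3}
Fix $0<a/r_+<1$, integers $l\ge2$ and $1\le m\le l$, and $0<w<m\hat\Omega$. For
all sufficiently small $r_+/\ell$ there is a growing gravitational mode that
obeys the boundary conditions of \cite{DS} and has
\begin{equation}
r_+\omega_R\to w\,,\qquad
\delta\,\ell\to\frac{1}{2\pi}\ln\big[1+Z^{\rm grav}_{lm}(w)\big]
\qquad\mbox{as}\quad r_+/\ell\to0\,.
\end{equation}
\end{theorem}

\section{Conclusions}

A small rotating black hole in AdS space is unstable on a timescale set by the
AdS radius and by its dimensionless spin, and not by its size. The power law
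suppression found in \cite{CD} is a property of each fixed overtone, whose
wavelength is too long to feel the black hole. As the black hole shrinks, more
and more overtones enter the range (\ref{super}). Those with $\omega r_+$ of
order one receive the full Kerr amplification on each bounce.

Published numerical values of the amplification factors \cite{TP,review} turn
these results into numbers. For a scalar field and rapid rotation,
$Z_{\max}\simeq0.4\%$ gives $\delta_{\max}\simeq6\times10^{-4}/\ell$. This is
about twice the peak value quoted in \cite{review} from numerical searches. For
gravitational waves with $l=m=2$, $Z^{\rm grav}$ approaches $138\%$ near
extremality. Choosing $a/r_+$ close to one, and then $r_+/\ell$ small, gives
modes with $\delta\simeq0.138/\ell$. The e-folding time is only about
$7\ell$, however small the black hole is.

Our analysis is linear, and it excludes the extremal limit. For gravitational
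perturbations we have proved a lower bound on the largest growth rate. To show
that it is sharp one would need a spin 2 version of Lemma \ref{L1}, among other
things, and we leave this open.

\appendix

\section{The bound on high multipoles}
\label{app:A}

Here we prove Lemma \ref{L1}. The proof rests on the fact that superradiant
frequencies always meet a potential barrier. For Kerr this fact, and the use of
currents like those below, are due to Dafermos, Rodnianski and
Shlapentokh-Rothman \cite{DRSR}. A barrier estimate by itself would only give
$\delta\lesssim e^{-cL}/r_+$. To remove the factor $1/r_+$ we must show that the
mode does not live behind the barrier, and that it spends most of its time far
from the black hole.

Throughout, $\delta>0$, $L$ is large and $r_+$ is small. The positive constants
$c$ and $C$ depend only on $\chi_0$ and $\mu$, and $f\asymp g$ means
$cg\le f\le Cg$. A small constant $b\le(1-\chi_0^2)/80$ is fixed in the proof of
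(\ref{two}) below. The constants in that proof do not depend on $b$, while later
ones may.

\subsection{The barrier}

Let $p=m-a\omega_R$. From (\ref{half}) and (\ref{apriori}),
\begin{equation}
m/2\le p\le\tilde m\le\min(m,L)\,,\qquad r_+|\omega|\le CL\,,\qquad
K_R=(\omega_R-am)r^2-ap\,,\qquad\omega_R-am\ge-ap\,.
\label{p}
\end{equation}
$K_R$ is negative at the horizon. Let $r_s$ be its zero, with $r_s=\infty$ if
there is none. Since $q>0$ wherever $K_R\ge0$, we have $r_z<r_s$. Define
\begin{equation}
r_0=\min(r_z,3r_+)\,,\qquad r_j=(1+jb)\,r_s\ \ (j=1,2,3)\,,\qquad
r_j=(1+jb\chi^{-1/2})\,r_s\ \ (j=4,5)\,.
\end{equation}
We claim that
\begin{equation}
K_R^2\le\tfrac12\Delta L^2\,,\quad\mbox{and hence}\quad
U\ge\tfrac12L^2+\delta^2B\,,\qquad\mbox{for}\quad r_0\le r\le r_5\,.
\label{barrier}
\end{equation}
There are three ranges to consider. For $r_z\le r\le r_s$, the inequality
$q\ge0$ gives $|K_R|\le a\Delta L/A$, and (\ref{half}) applies. For
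$3r_+\le r\le r_s$, we have $|K_R|\le aL(1+r^2)$ by (\ref{p}) and
$\Delta\ge(1+r^2)(r-r_+)^2$ by (\ref{factor}). So
$K_R^2/(\Delta L^2)\le(1+9r_+^2)/4$. For $r=\xi r_s$ with $\xi\ge1$, we have
$K_R=ap(\xi^2-1)$ and $\Delta\ge(1-\chi_0^2)\,r_s^2\,\xi(\xi-1)$. So
$K_R^2/(\Delta L^2)\le4\chi^2\xi(\xi-1)/(1-\chi_0^2)$, which is at most
$40b/(1-\chi_0^2)\le1/2$ when $r\le r_5$.

\subsection{The mode increases across the barrier}

We show that $I>0$ at $r=r_0+br_+$. Let $x_0=r_0/r_+$, and work on
$1\le x\le x_0+b\le4$. Put $D=\Delta/r_+^2$, $k=K_R/r_+$ and
$\hat\delta=r_+\delta$, and let a dot denote $D\,d/dx$. The radial equation is
\begin{equation}
\ddot R=(V-2i\hat\delta f)R\,,\qquad V=D(L^2+\mu^2r^2)+\delta^2BD-k^2\,,\qquad
f=(x^2+\chi^2)k+\chi\tilde mD\,,
\end{equation}
and $f$ has the sign of $q$. On this interval $D\asymp x-1$ and
$\partial_xD\ge c$. The quantities $|k|$, $|\partial_xk|$, $|\partial_xf|$ and
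$\hat\delta$ are at most $CL$, and $|V|\le CL^2$. With $\kappa=12|k(1)|$ and $b$
small enough,
\begin{equation}
\partial_xV\ge cL^2\,,\qquad V-2\kappa f\ge c\,(k^2+DL^2)\,.
\label{two}
\end{equation}

To prove the first inequality, recall that $BD$ is increasing, so that only
$-2k\,\partial_xk$ can be negative. Where $k\le0$ this term is at least
$-Cr_+^2L^2$, because $\partial_xk\ge-2apr_+x$. Where $k>0$ it is at least
$-CbL^2$, because $k\le CbL$ there.

To prove the second, take first $x\le x_0$. There $f\le0$ and $k<0$, and
(\ref{p}) gives $|k|\le2|k(1)|$. If $k^2\le3DL^2/4$, then $V\ge DL^2/4$ and we
are done. Otherwise (\ref{half}) gives
$\chi\tilde mD\le\sqrt{2/3}\,(x^2+\chi^2)|k|$. Then $-f\ge|k|/6$, so that
$-2\kappa f\ge2k^2$, which suffices. For $x\ge x_0$, (\ref{barrier}) gives
$V\ge DL^2/2\ge k^2$, and we need only consider points with $f>0$. These have
$x_z<x\le x_z+b$, where $x_z=r_z/r_+$. Since $f(x_z)=0$, we have $f\le CbL$ and
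$\kappa\le12|f(1)|\le CL(x_z-1)\le CLD$. Thus $2\kappa f\le CbDL^2\le DL^2/4$.
This proves (\ref{two}) and fixes $b$.

Let $\hat I+i\hat J=\bar R\dot R=(I+iJ)/r_+$ and $Q=|\dot R|^2-V|R|^2$. Then
\begin{eqnarray}
(\hat\delta\hat I+\kappa\hat J)^{\textstyle\cdot}
&=&\hat\delta\big[|\dot R|^2+(V-2\kappa f)|R|^2\big]
\ \ge\ c\,\hat\delta\big[|\dot R|^2+(k^2+DL^2)|R|^2\big]\,,
\label{en}\\
\dot Q&=&-\dot V|R|^2-4\hat\delta f\hat J\,.
\end{eqnarray}
Since $f^2\le C(k^2+DL^2)$, the term $4\hat\delta f\hat J$ is bounded by a
constant $C_1$ times the left-hand side of (\ref{en}). The function
$C_1(\hat\delta\hat I+\kappa\hat J)-Q$ therefore has $x$-derivative at least
$cL^2|R|^2$. It vanishes at the horizon, because $\delta>0$. Integrating, we get
\begin{equation}
L^2\int_1^x|R|^2dx\le C\,\big(|\dot R|^2+L^2|R|^2\big)(x)\,,\qquad x\le x_0+b\,.
\label{inner}
\end{equation}

Suppose now that $\hat I(x_0+b)\le0$. By (\ref{barrier}),
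$\partial_x\hat I\ge c(|\dot R|^2+L^2|R|^2)$ on $[x_0,x_0+b]$. So on this
interval $\hat I$ is nonpositive and increasing, and $|R|$ is decreasing. Let
$x_a=x_0+b/3$, $x_b=x_0+2b/3$ and $W=\int_{x_0}^{x_a}|R|^2dx>0$. Then
$|R(x_a)|^2\le CW$. Integrating $\partial_x|R|^2=2\hat I/D$ over $[x_a,x_b]$
gives $-\hat I(x_b)\le CW$. Consequently
\[
\int_{x_b}^{x_0+b}\big(|\dot R|^2+L^2|R|^2\big)\,dx\le CW\,.
\]
By (\ref{inner}) the same integral is at least $cL^2W$. This is a contradiction
for large $L$.

Thus $I$ is positive and increasing from $r_0+br_+$ to $r_5$. Since $I$ vanishes
at infinity, $r_s$ is finite, and $U<0$ somewhere beyond $r_5$. At such a point
$(\omega_R-am)^2r^4\geq K_R^2>\Delta L^2\ge cr^4L^2$, so $\omega_R-am\ge cL$. It
follows that $r_s^2\le Ca$ and $r_5\le C\sqrt{r_+}<1/4$. Using also
$a\tilde m\le2ap\le2\omega_Rr_s^2$, we find for $r\ge r_1$
\begin{equation}
\Delta\asymp r^2(1+r^2)\,,\qquad K_R\asymp\omega_Rr^2\,,\qquad
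B\asymp\frac{r^2}{1+r^2}\,,\qquad q\asymp\frac{\omega_Rr^2}{1+r^2}\,.
\label{sizes}
\end{equation}
On $[r_1,r_5]$, (\ref{barrier}) gives $\omega_Rr\le CL$ and
\[
I'\ge\Delta|R'|^2+\tfrac12L^2|R|^2\ge\frac{L}{2r}\,|I+iJ|\,.
\]
Moreover $J$ is positive and decreasing beyond $r_z$, by (\ref{IJ}). Therefore
\begin{equation}
J(r_2)\le\frac{C}{L}\,I(r_3)\,,\qquad
I(r_4)\ge\Big(\frac{r_4}{r_3}\Big)^{L/2}I(r_3)\,.
\label{growth}
\end{equation}

\subsection{The time spent in the far region}

Define
\begin{equation}
e=r^2|R'|^2+(L^2+|\omega|^2r^2)|R|^2\,,\qquad{\cal E}=\int_{r_2}^{1/2}e\,dr\,.
\end{equation}
We integrate both equations (\ref{IJ}) from $r_2$ to infinity, and use
$I(r_2)>0$, (\ref{sizes}) and (\ref{growth}). This gives
\begin{equation}
{\cal E}\le C\int_{r_2}^\infty\frac{K_R^2}{\Delta}|R|^2dr
\le C\omega_R\int_{r_2}^\infty q|R|^2dr
=\frac{C\omega_RJ(r_2)}{2\delta}\le\frac{C\,I(r_3)}{\delta\,r_s}\,.
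\label{E}
\end{equation}

On $[r_2,1/2]$ introduce $dz=K_R\,dr/\Delta$, $\Psi=\sqrt{K_R}\,R$ and
$g=\Delta/K_R^2\asymp(\omega_Rr)^{-2}$. The radial equation becomes
\begin{equation}
\partial_z^2\Psi=({\cal V}-2i\delta qg)\Psi\,,\qquad
{\cal V}=(L^2+\mu^2r^2-a^2\gamma\delta^2)\,g+\frac{\delta^2A^2}{K_R^2}-1+h\,,\qquad
h=\frac{\partial_z^2\sqrt{K_R}}{\sqrt{K_R}}\,.
\end{equation}
Since $r-r_s\ge cr$, we have $|h|+r|h'|+r|g'|\le Cg$. The ratio $A/K_R$ is
positive and decreasing. From (\ref{factor}) and $r_-\le r_+\le r_s$,
\begin{equation}
\frac{g'}{g}=\frac1{r-r_+}+\frac1{r-r_-}+\frac{2r}{1+r^2}+O(r_+)
-\frac2{r-r_s}-\frac2{r+r_s}\le-\frac1{2r}\,.
\end{equation}
Hence $-{\cal V}'\ge(cL^2-Ca^2\delta^2)\,g/r$ for large $L$. The current
${\cal Q}=|\partial_z\Psi|^2-{\cal V}|\Psi|^2$ obeys
${\cal Q}'=-{\cal V}'|\Psi|^2-4\delta qJ/K_R$. Using
$a^2\delta^2/r\le CL\delta$ and $\omega_R|J|\le Ce$, we obtain
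\begin{equation}
\omega_R|{\cal Q}|\le Ce\,,\qquad
\omega_R{\cal Q}'\ge cL^2\,\frac{|R|^2}{r}-C\delta\,e\,.
\label{mor}
\end{equation}

On $[r_2,r_3]$ we have $e\le CI'$, so there is a point in this interval where
$e\le CI(r_3)/r_s$. There is also a point in $[1/4,1/2]$ where
$e\le4{\cal E}$. Integrating (\ref{mor}) between these two points and using
(\ref{E}), we find
\begin{equation}
L^2\int_{r_4}^{r_5}|R|^2\,\frac{dr}{r}\le C(1+\delta){\cal E}+\frac{C\,I(r_3)}{r_s}
\le C\Big(1+\frac1\delta\Big)\frac{I(r_3)}{r_s}\,.
\end{equation}
On the other hand, $1+c\le r_5/r_4\le5/4$, and
$(|R|^2)'=2I/\Delta\ge cI(r_4)/r_4^2$ on $[r_4,r_5]$. The integral on the left is
thus at least $cI(r_4)/r_4$. With (\ref{growth}) this yields
\begin{equation}
L^2\Big(\frac{r_4}{r_3}\Big)^{L/2-1}\le C\Big(1+\frac1\delta\Big)\,.
\end{equation}
For large $L$ it follows that $\delta\le(r_3/r_4)^{L/2-1}$. Finally, the weighted
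inequality of arithmetic and geometric means gives
\[
\frac{r_4}{r_3}\ge\frac{1+4b\chi^{-1/2}}{1+4b}\ge\chi^{-2b/(1+4b)}\,.
\]
This proves Lemma \ref{L1}.

\section{The gravitational boundary conditions}
\label{app:B}

Write $K=\omega_Br^2+K_0$, where $\omega_B=\omega-am$ and $K_0=a^2\omega-am$, and
let $\tilde\lambda=\lambda+2+2a^2$. In this notation the conditions of
\cite{DS}, as stated in Eqs.~(2.18)--(2.22) of \cite{CDHLS}, are
\begin{equation}
P_-\propto\frac1r+\frac{i\beta}{r^2}+O(r^{-3})\,,\qquad
\beta=\frac{\Lambda_0\mp\sqrt{\Lambda_1}}{\Lambda_2}\,,
\label{robin}
\end{equation}
with
\begin{equation}
\Lambda_0=8\omega_B^4-8(\lambda+1+a^2)\omega_B^2+20K_0\omega_B
+\lambda\tilde\lambda-12a^2\,,\qquad
\Lambda_2=4\omega_B(\tilde\lambda-2\omega_B^2)-8K_0\,.
\end{equation}
For the large frequencies of Sec.~\ref{sec:grav} we have $\Lambda_2\ne0$, and the
coefficient of $1/r$ in $P_-$ is nonzero by (\ref{dom}). The first relation in
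(\ref{robin}) then defines $\beta$ for the ingoing solution, and the second is
the boundary condition.

Put $\Delta P_-=\exp\big(i\int_\infty^rK\,dr/\Delta\big)\,{\sf f}$. Equations
(\ref{teuk}) and (\ref{TS}) become
\begin{equation}
\Delta{\sf f}''+(2iK-\Delta'){\sf f}'+(6r^2-3iK'-\lambda){\sf f}=0\,,\qquad
\frac{P_+}{P_-}=\frac{\Delta^2{\sf f}''''}{\sf f}\,.
\end{equation}
Expand ${\sf f}=\sum_{j\ge0}c_jr^{3-j}$ at infinity. Then $\Pi=24c_4/c_0$ and
$c_1=i(\beta+\omega_B)c_0$, and the differential equation gives
\begin{eqnarray}
2c_2&=&2i\omega_Bc_1+\lambda c_0\,,\nonumber\\
6c_3&=&4i\omega_Bc_2+\tilde\lambda c_1+6(M-iK_0)c_0\,,\\
12c_4&=&6i\omega_Bc_3+\tilde\lambda c_2-4iK_0c_1-6a^2c_0\,.\nonumber
\end{eqnarray}
Eliminating $c_1$, $c_2$ and $c_3$, we find
\begin{equation}
\Pi=\Lambda_0-\beta\Lambda_2+12iM\omega_B\,.
\end{equation}
Thus $\beta$ takes one of the two values in (\ref{robin}) exactly when (\ref{BC})
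holds.

\end{document}
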